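# Irreducibility of ordinary parts and multiplicity one at non-critical slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every reductive group and every parabolic subgroup, we prove that the ordinary part of the $p$-component of a cohomological representation is zero or irreducible. This persists at positive slope up to a sharp bound. For $\mathrm{GL}_n$ we prove multiplicity one throughout the non-critical range of slopes, without assuming genericity. As an application, we remove the supercuspidality hypothesis from Marcil's theorem on $P$-ordinary representations of unitary groups, make its level explicit, and extend it to low weights.

## 1. Introduction

### 1.1 Known results

Hida [Hi98] proved that vectors ordinary for a Borel subgroup are unique up to scalar; see [EHLS, §8.3] for unitary groups. For general parabolic subgroups, the best results I know are the following.

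**Marcil** [M1, §3.3] considers a holomorphic $P$-ordinary cuspidal representation $\pi$ of weight $\kappa$ on a unitary group in $n$ variables, split above $p$. He proves that a Bushnell–Kutzko type occurs exactly once in the $P$-ordinary subspace at all sufficiently deep levels, assuming:

- **(SC)** each $\pi_w$, $w\mid p$, embeds in a representation induced from a supercuspidal representation of the Levi factor of $P_w$;
- **(W)** $\kappa_{\iota,b_\iota}+\kappa_{\iota c,a_\iota}\ge n$ for every embedding $\iota$ of the CM field, where $(a_\iota,b_\iota)$ is the signature.

The sequel [M2] uses Schneider–Zink types. It retains a hypothesis on the supercuspidal support and states the expectation that this can be removed.

**Hevesi** [He, §§1, 4] proves that the ordinary part of a local component of a regular algebraic conjugate self-dual cuspidal representation of $\mathrm{GL}_n$ is irreducible when nonzero. His local argument is given in a more general setting for $\mathrm{GL}_n$, at slope zero. I claim no novelty for the cases it covers.

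The recent preprint [PH] concerns $P$-ordinary Hida theory on unitary groups. Its full text was not available to me, and it is not used here.

### 1.2 Notation

Let $F/\mathbb Q_p$ be finite, with uniformizer $\varpi$ and residue field of order $q$. Fix $\mathbb C\cong\mathbb C_p$ and normalize the valuation by $v(q)=1$. Representations of $p$-adic groups are smooth. The socle is the largest semisimple subrepresentation, and the cosocle is the largest semisimple quotient.

Let $G$ be the group of points of a connected reductive $F$-group. Fix a maximal split torus $A_0$ and a minimal parabolic subgroup containing it. Write $\mathfrak a=X_*(A_0)\otimes\mathbb R$. Let $W$ be the Weyl group, $\Delta$ the simple roots, $x_\alpha$ the fundamental coweights, and $\rho$ the half-sum of the positive roots with multiplicity.

A standard Levi subgroup $L$ has simple roots $\Delta_L$ and split centre $A_L$; put $\mathfrak a_L=X_*(A_L)\otimes\mathbb R$. Write $J_L$ and $\operatorname{Ind}$ for the normalized Jacquet functor and parabolic induction. An irreducible representation $\tau$ of $L$, with central character $\omega_\tau$, has an *exponent* $e(\tau)\in\mathfrak a_L^*$ defined by
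$$\langle e(\tau),x\rangle=-v\big(\omega_\tau(x(\varpi))\big),\qquad x\in X_*(A_L).$$

Fix a standard Levi subgroup $M$ and $\mu\in\mathfrak a^*$. A finite-length representation $\pi$ of $G$ is **$(\mu,M)$-bounded** if
$$\langle e(\tau),x\rangle\le\langle\mu,x\rangle \tag{1}$$
for every standard $L\subset M$, every irreducible constituent $\tau$ of $J_L\pi$, and every dominant $x\in\mathfrak a_L$. It is **$\mu$-bounded** if (1) holds for all standard $L$. For representations of $M$, the latter notion is defined using $M$-dominant $x$.

This is Emerton's condition [Em, Lemma 4.4.2]. It says that the normalized $U_p$-operators have integral eigenvalues (§3).

If $\pi$ is $(\mu,M)$-bounded, each constituent $\sigma$ of $J_M\pi$ has a **slope** $s=(s_\alpha)_{\alpha\in\Delta\setminus\Delta_M}$. We set
$$s_\alpha=\langle\mu-e(\sigma),x_\alpha\rangle\ge0,\qquad \mu_s=\mu-\sum_{\alpha\notin\Delta_M}s_\alpha\alpha .$$
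Then $e(\sigma)=\mu_s|_{\mathfrak a_M}$. The module $J_M\pi$ is the direct sum of its generalized $A_M$-eigenspaces $J_M(\pi)_\omega$. Let $J_M(\pi)_s$ be the sum of those of slope $s$. The **ordinary part** is the part of slope $0$.

Call $s\ge0$ **low** if $\mu_s$ is dominant and $\langle\mu_s,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta\setminus\Delta_M$. If $\mu$ is dominant, this holds whenever $2s_\alpha<\langle\mu,\alpha^\vee\rangle$ for all such $\alpha$, because off-diagonal Cartan integers are nonpositive.

### 1.3 New results

**Theorem A.** Let $s$ be low.

1. Let $\pi$ be irreducible and $(\mu,M)$-bounded, with $\sigma=J_M(\pi)_s\neq0$. Then $\sigma$ is irreducible. The representation $\pi$ is the socle of $\operatorname{Ind}\sigma$ and occurs once in it. No other low slope occurs in $J_M\pi$.
2. The map $\pi\mapsto\sigma$ is a bijection from the classes of such $\pi$ to the classes of irreducible $\mu_s$-bounded representations of $M$.

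Conversely, suppose $s\ge0$ is not low, but $\mu_s$ is rational and dominant. Then $J_M(\pi)_s$ has length at least two for some irreducible $\mu$-bounded $\pi$.

**Corollary.** Let $\mathbf G/\mathbb Q$ be connected reductive, $p$ any prime, and $G=\mathbf G(\mathbb Q_p)$. Let $V$ be an irreducible algebraic representation with lowest $A_0$-weight $-\lambda$. Let $\pi$ be an irreducible subquotient of $\varinjlim_{K_p}H^i(S_{K^pK_p},V)$, where $S_K$ is the locally symmetric space of level $K$.

Then $\pi$ is $(\lambda+\rho)$-bounded. For every $M$, the sum of the $J_M(\pi)_s$ with
$$s_\alpha<\tfrac12\langle\lambda+\rho,\alpha^\vee\rangle\quad\text{for all }\alpha\in\Delta\setminus\Delta_M$$
is zero or irreducible. In particular, so is the ordinary part.

For $G=\mathrm{GL}_n(F)$ we can go further. Write $M=\prod_{j=1}^t\mathrm{GL}_{n_j}(F)$ and $\mathfrak a^*=\mathbb R^n$. Call $c_i=n_1+\dots+n_i$, for $1\le i<t$, the *cuts*. For an irreducible representation $\tau$ of $\mathrm{GL}_k(F)$ put $E(\tau)=-v(\omega_\tau(\varpi))$. Let $Z(\mathfrak m)$ be Zelevinsky's representation attached to a multisegment $\mathfrak m$. For a segment $\delta$ put $\bar E(\delta)=E(Z(\delta))/\deg\delta$.

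**Theorem B.** Let $\pi=Z(\mathfrak m)$ be $(\mu,M)$-bounded, suppose $J_M(\pi)_s\ne0$, and put $\nu=\mu_s$.

1. Suppose $\nu$ is dominant, with arbitrary singularities. Then the socle and cosocle of $J_M(\pi)_s$ are both isomorphic to the multiplicity-free sum
$$\bigoplus Z(\mathfrak m_1)\otimes\dots\otimes Z(\mathfrak m_t).$$
The sum is over the decompositions $\mathfrak m=\sum\mathfrak m_j$ with $\deg\mathfrak m_j=n_j$ and $\bar E(\delta)\ge\bar E(\delta')$ for all $\delta\in\mathfrak m_j$, $\delta'\in\mathfrak m_{j+1}$.

2. Suppose instead that
$$\nu_h>\nu_{h'}\quad\text{whenever $h'\ge h+2$ and $h,h'$ lie in different blocks.}\tag{2}$$
Then every nonzero $J_M(\pi)_\omega$ of slope $s$ has irreducible socle $\sigma$, isomorphic to its cosocle. The representation $\pi$ is the socle of $\operatorname{Ind}\sigma$ and occurs once in it.

3. Condition (2) holds if $\mu$ is dominant and $s_i<\mu_{c_i}-\mu_{c_i+1}$ for every $i$.

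For $F=\mathbb Q_p$ and $\mu=\lambda+\rho$, the last condition is the usual non-critical slope condition [BW]. Thus, at non-critical slope, the $U_p$-eigenvalues single out a unique irreducible subrepresentation of the Jacquet module, and this subrepresentation determines $\pi$. Formula (9) gives its exact Jordan–Hölder multiplicity. Example 4.3 shows that uniqueness fails at the critical slope.

Now take the setting of [M1]. There $\mathcal K$ is a CM field, $p$ is unramified in $\mathcal K$, and the group at $p$ is $\mathbb Q_p^\times\times\prod_{w\in\Sigma_p}\mathrm{GL}_n(\mathcal K_w)$. The Levi factor $M_w$ of $P_w$ lies in $\mathrm{GL}_{a_w}\times\mathrm{GL}_{b_w}$. Put
$$g_w=\frac1{[\mathcal K_w:\mathbb Q_p]}\sum_{\iota\text{ inducing }w}\big(\kappa_{\iota,b_\iota}+\kappa_{\iota c,a_\iota}-n+1\big),$$
and $g_w=\infty$ if $a_wb_w=0$. Hypothesis (W) implies $g_w\ge1$. Let $O_w$ be the ordinary part of $J_{M_w}\pi_w$, and let $M_w(r)$ be the principal congruence subgroup of level $p^r$.

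**Theorem C.** Let $\pi$ be holomorphic, cuspidal and $P$-ordinary of weight $\kappa$. Assume neither (SC) nor (W).

1. For every $r\ge1$, the $P$-ordinary subspace $\pi_{p,r}^{P\text{-ord}}$ is isomorphic to $\bigotimes_wO_w^{M_w(r)}$ as a representation of $\prod_wM_w(\mathcal O_w)$.
2. If $g_w>0$, then $O_w$ is irreducible and $\pi_w$ is the socle of $\operatorname{Ind}O_w$. If every $g_w$ is positive, let $\theta$ be the tensor product of the Schneider–Zink types of the $O_w$. Then
$$\dim\operatorname{Hom}\big(\theta,\pi_{p,r}^{P\text{-ord}}\big)=1$$
for every $r\ge1$ such that $\theta$ is trivial on $\prod_wM_w(r)$.
3. If $g_w>-1$, each nonzero generalized central eigenspace of $O_w$ has irreducible socle.
4. If $g_w=0$, exactly one of the following holds: $O_w$ is irreducible; it is a sum of two irreducibles with distinct central characters; or it has irreducible socle of Jordan–Hölder multiplicity two.
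5. If $g_w<0$ and both blocks adjacent to the cut $a_w$ have size one, then $g_w=-1$ and $O_w$ is irreducible.
6. If $P_w$ is a Borel subgroup, then in every weight $\dim O_w=1$ if $g_w\neq0$, and $\dim O_w=2$ if $g_w=0$.

Part 2 contains the main theorem of [M1]. The only global input to Theorem C is the integrality of Hecke eigenvalues quoted in §5, which is already needed to define the projector in [M1].

For $g_w\le-1$ and general $P$, I do not prove multiplicity one. Example 4.3 shows that part 3 cannot be extended to $g_w=-1$ using integrality alone.

The exponent argument in §2 is modelled on Hida's and on the Langlands classification; see [BJ], and [Da] for general valuations. Lemma 4.1 and the counting in §4.4 adapt the derivative method of [GV], [Ja] and [Mi].

## 2. Proof of Theorem A

We use Frobenius reciprocity, and the fact that Jacquet functors are exact, transitive and preserve finite length.

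We also use the geometric lemma [BZ, 2.12]. For standard $L$ and $M$, the module $J_L\operatorname{Ind}_M^G\sigma$ has a filtration indexed by the $w\in W$ with $w\Delta_M>0$ and $w^{-1}\Delta_L>0$. The piece indexed by $w$ is
$$\operatorname{Ind}_{wM'w^{-1}}^{L}\big(w\cdot J_{M'}\sigma\big),\qquad M'=M\cap w^{-1}Lw,$$
and $M'$ is standard.

**Lemma 2.1.** If $\pi$ is $(\mu,M)$-bounded, every constituent $\sigma$ of $J_M(\pi)_s$ is a $\mu_s$-bounded representation of $M$.

*Proof.* Let $\tau$ be a constituent of $J_L\sigma$, hence of $J_L\pi$. Let $x\in\mathfrak a_L$ be $M$-dominant. Put $x''=\sum_{\beta\in\Delta_M}\langle\beta,x\rangle x_\beta$ and $x'=x-x''$.

Then $x'\in\mathfrak a_M$, so $\langle e(\tau),x'\rangle=\langle e(\sigma),x'\rangle=\langle\mu_s,x'\rangle$. The vector $x''$ lies in $\mathfrak a_L$, is $G$-dominant, and is killed by every simple root outside $\Delta_M$. Hence $\langle e(\tau),x''\rangle\le\langle\mu,x''\rangle=\langle\mu_s,x''\rangle$. Add the two relations. ∎

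**Proposition 2.2.** Let $\nu$ be dominant, and let $\sigma$ be an irreducible $\nu$-bounded representation of $M$.

(a) $\operatorname{Ind}\sigma$ is $\nu$-bounded.

(b) If $\langle\nu,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta\setminus\Delta_M$, then the summand of $J_M\operatorname{Ind}\sigma$ with exponent $\nu|_{\mathfrak a_M}$ is $\sigma$.

*Proof.* Let $\tau$ be a constituent of the piece of $J_L\operatorname{Ind}\sigma$ indexed by $w$. There is a constituent $\tau'$ of $J_{M'}\sigma$ with $\langle e(\tau),x\rangle=\langle e(\tau'),w^{-1}x\rangle$ for all $x\in\mathfrak a_L$.

If $x$ is dominant, then $w^{-1}x\in\mathfrak a_{M'}$ is $M$-dominant, because $w\Delta_M>0$. Therefore
$$\langle e(\tau),x\rangle\le\langle\nu,w^{-1}x\rangle\le\langle\nu,x\rangle.\tag{3}$$
The second inequality holds for every element of $W$, since $\nu$ and $x$ are dominant. This proves (a).

For (b), take $L=M$ and $x=\sum_{\alpha\notin\Delta_M}x_\alpha$, whose stabilizer is the Weyl group $W_M$ of $M$. The piece indexed by $1$ is $\sigma$.

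Any other index $w$ lies outside $W_M$. So $y=w^{-1}x$ differs from $x$ and is not dominant. As $y$ is $M$-dominant, we have $\langle\alpha,y\rangle<0$ for some $\alpha\in\Delta\setminus\Delta_M$. Reflecting in $\alpha$ gives
$$\langle\nu,y\rangle<\big\langle\nu,\;y-\langle\alpha,y\rangle\alpha^\vee\big\rangle\le\langle\nu,x\rangle .$$
By (3), no constituent of this piece has exponent $\nu|_{\mathfrak a_M}$. ∎

*Proof of Theorem A.* Let $\sigma_0$ be any irreducible $\mu_s$-bounded representation of $M$. By Proposition 2.2, $\operatorname{Ind}\sigma_0$ is $\mu_s$-bounded, hence $\mu$-bounded, and
$$J_M(\operatorname{Ind}\sigma_0)_s=\sigma_0 .$$
By Frobenius reciprocity, every nonzero subrepresentation of $\operatorname{Ind}\sigma_0$ has $\sigma_0$ as a quotient of its Jacquet module. By exactness, the socle $\pi_0$ of $\operatorname{Ind}\sigma_0$ is therefore irreducible, occurs once, and satisfies $J_M(\pi_0)_s=\sigma_0$.

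Now let $\pi$ be as in part 1, and choose an irreducible quotient $\sigma_0$ of $J_M(\pi)_s$. It is $\mu_s$-bounded by Lemma 2.1, and $\pi$ embeds in $\operatorname{Ind}\sigma_0$. Hence $\pi=\pi_0$ and $\sigma=\sigma_0$.

Moreover $\pi$ is $\mu_s$-bounded, so every slope $s'$ in $J_M\pi$ satisfies $s'\ge s$ coordinatewise. If $s'$ is also low, symmetry gives $s'=s$. This proves parts 1 and 2.

For the converse, choose $\alpha\in\Delta\setminus\Delta_M$ with $\langle\mu_s,\alpha^\vee\rangle=0$. Since $\mu_s$ is rational, it is the exponent of an unramified character of the minimal Levi subgroup. The finite-order unramified twists of that character have the same exponent and are Zariski dense among unramified characters. By generic irreducibility [Re, VI.8.5], one of them induces to an irreducible representation $\pi$.

This $\pi$ is $\mu$-bounded by Proposition 2.2(a). In $J_M\pi$, the pieces indexed by $1$ and by the reflection in $\alpha$ are nonzero and both have slope $s$. ∎

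## 3. Hecke operators and cohomology

We recall the standard form of Jacquet's lemma [Ca, §§1.4, 3.3, 4.1]. Let $Q$ be a standard parabolic subgroup with Levi factor $L$. Let $K=K^-K_LK^+$ be a compact open subgroup with Iwahori factorization. Assume that $z=x(\varpi)$ satisfies
$$zK^+z^{-1}\subset K^+,\qquad z^{-1}K^-z\subset K^-$$
for every dominant $x\in X_*(A_L)$. There are arbitrarily small such $K$. The operators $U_x=[KzK]$ satisfy $U_xU_{x'}=U_{x+x'}$.

**Lemma 3.1 (Jacquet, Casselman).** For admissible $\pi$, the projection $\pi^K\to(J_L\pi)^{K_L}$ is surjective and carries $U_x$ to $q^{\langle\rho,x\rangle}z$. If $\langle\alpha,x\rangle>0$ for all $\alpha\in\Delta\setminus\Delta_L$, then $U_x$ is nilpotent on its kernel.

Consequently, a constituent $\tau$ of $J_L\pi$ with $\tau^{K_L}\ne0$ contributes an eigenvalue of $q^{\langle\lambda,x\rangle}U_x$ on $\pi^K$ with valuation
$$\langle\lambda+\rho-e(\tau),x\rangle.\tag{4}$$

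*Proof of the Corollary.* We use the usual lattice argument. Put $\Gamma=\mathbf G(\mathbb Q)\cap\mathbf G(\mathbb R)^\circ$. Then
$$H^i(S_K,V)=H^i\big(\Gamma,\operatorname{Map}(\mathbf G(\mathbb A_f)/K,V)\big),$$
where $(\gamma f)(g)=\gamma f(\gamma^{-1}g)$ and Hecke operators act by right translation.

Realize $V$ over a finite extension of $\mathbb Q_p$. Choose a lattice $V_0$ that is a direct sum of lattices in the $A_0$-weight spaces. For dominant $x$ we have $p^{\langle\lambda,x\rangle}x(p)V_0\subset V_0$.

Given a constituent $\tau$ of $J_L\pi$, take $K_p$ as in Lemma 3.1, so small that it stabilizes $V_0$ and $\tau^{K_p\cap L}\ne0$. Consider the maps $f$ with $f(g)\in g_pV_0$ for all $g$. They form a $\Gamma$-module stable under $p^{\langle\lambda,x\rangle}U_x$.

By Shapiro's lemma, its cohomology is a finite sum of cohomology groups of arithmetic groups with coefficients in lattices. By [BS], it is finitely generated and its image spans $H^i(S_K,V)$. So $p^{\langle\lambda,x\rangle}U_x$ has integral eigenvalues on $H^i(S_K,V)$, and hence on the subquotient $\pi^{K_p}$.

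By (4), $\pi$ is $(\lambda+\rho)$-bounded. Since $\lambda+\rho$ is strictly dominant, Theorem A applies. ∎

## 4. Proof of Theorem B

### 4.1 Preliminaries

Write $\times$ for normalized induction. Let $\sigma=\bigotimes\sigma_j$ be irreducible and $\nu$-bounded. If $\tau\otimes\tau'$ is a constituent of the Jacquet module of $\sigma_j$ for $\mathrm{GL}_k\times\mathrm{GL}_{k'}$, then
$$\begin{aligned}E(\tau)&\le\text{the sum of the first $k$ entries of $\nu$ in block $j$},\\ E(\tau')&\ge\text{the sum of the last $k'$ entries of $\nu$ in block $j$}.\end{aligned}\tag{5}$$
By transitivity, the same bounds hold for the sum of $E$ over an initial or final string of factors in any Jacquet module of $\sigma_j$.

For irreducible $\pi$, *the socle and cosocle of $J_M\pi$ are isomorphic.* To see this, let $D$ be the contragredient twisted by $g\mapsto{}^tg^{-1}$. This exact contravariant functor fixes every irreducible representation of $G$ and of $M$ [GK]. It commutes with $J_M$ by Casselman's duality [Ca, §4.2]. Thus $D(J_M\pi)\cong J_M\pi$.

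It therefore suffices to study irreducible quotients, for which
$$\operatorname{Hom}_M(J_M\pi,\sigma)=\operatorname{Hom}_G(\pi,\operatorname{Ind}\sigma).$$

### 4.2 Parts 1 and 3

If a segment $\delta$ precedes $\delta'$, then $\bar E(\delta)<\bar E(\delta')$. So [Ze, Theorem 6.1] gives the following. If $\mathfrak n=\delta_1+\dots+\delta_k$ is ordered with $\bar E$ nonincreasing, then $Z(\delta_1)\times\dots\times Z(\delta_k)$ has socle $Z(\mathfrak n)$. Also, $\mathfrak n\mapsto Z(\mathfrak n)$ is a bijection onto the classes of irreducible representations.

Let $\sigma=\bigotimes Z(\mathfrak m_j)$ be a quotient of $J_M(\pi)_s$. It is $\nu$-bounded by Lemma 2.1. Order $\mathfrak m_j$ as above. By Frobenius reciprocity, the tensor product of its segment representations occurs in a Jacquet module of $Z(\mathfrak m_j)$.

Apply (5) to the first and last segments. It shows that every $\bar E(\delta)$, $\delta\in\mathfrak m_j$, lies between the last and first entries of $\nu$ in block $j$. As $\nu$ is dominant, the concatenation of $\mathfrak m_1,\dots,\mathfrak m_t$ has $\bar E$ nonincreasing.

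For any tuple with this last property, $\operatorname{Ind}\bigotimes Z(\mathfrak m_j)$ embeds in the corresponding product of segment representations. Its socle is therefore $Z(\sum\mathfrak m_j)$.

It follows that every irreducible quotient of $J_M(\pi)_s$ comes from a decomposition as in part 1. It also follows that each such decomposition gives a quotient of $J_M\pi$ with a one-dimensional Hom space. All these quotients have the same exponent, since it is determined by the sorted list of the $\bar E(\delta)$, each repeated $\deg\delta$ times. One of them has slope $s$, so all do. This proves part 1.

For part 3, let $h'\ge h+2$. The hypothesis gives
$$\nu_h\ge\mu_{h+1}\ge\mu_{h'-1}\ge\nu_{h'} .$$
If $h,h'$ lie in different blocks, there is a cut $c$ with $h\le c\le h'-1$. The first inequality is strict if $c=h$, the last if $c=h'-1$, and the middle one otherwise. ∎

### 4.3 Two lemmas

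Work in the sum of the Grothendieck groups of the $\mathrm{GL}_k(F)$, which is a ring under $\times$. For characters $\chi$ of $F^\times$ define operators $L_\chi$ and $R_\chi$ by
$$[J_{1,k-1}X]=\sum_\chi\chi\otimes L_\chi X,\qquad [J_{k-1,1}X]=\sum_\chi R_\chi X\otimes\chi,$$
and by zero in degree $0$. They preserve effective classes. They are derivations by the geometric lemma, and every $L_\chi$ commutes with every $R_{\chi'}$ by transitivity.

The representation $\chi^{\times l}$ is irreducible [Ze, Theorem 4.2], so it is the only irreducible representation with its cuspidal support. Its Jacquet module for the torus has class $l!\,\chi^{\otimes l}$. Recall also that a finite-length representation decomposes as a direct sum according to cuspidal support.

**Lemma 4.1.** Let $\tau$ be irreducible and $\chi\ne\chi'$.

(a) If $R_\chi\tau$ and $R_{\chi'}\tau$ are nonzero, so is $R_{\chi'}R_\chi\tau$. The same holds for $L$.

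(b) Let $l,m$ be maximal with $L_\chi^l\tau\neq0$ and $R_{\chi'}^m\tau\ne0$. There is an irreducible $\eta$ with
$$L_\chi^lR_{\chi'}^m\tau=l!\,m!\,\eta,\qquad \tau\hookrightarrow\chi^{\times l}\times\eta\times\chi'^{\times m}.$$
For fixed $\chi,\chi'$, the triple $(l,\eta,m)$ determines $\tau$.

*Proof.* (a) There is an irreducible $\eta\le R_\chi\tau$ with $\tau\hookrightarrow\eta\times\chi$. Then $0\ne R_{\chi'}\tau\le R_{\chi'}\eta\times\chi$, so $R_{\chi'}\eta\ne0$.

(b) Write $L=L_\chi$ and $R=R_{\chi'}$. Choose $l',m'$ with $L^{l'}R^{m'}\tau\ne0$ and $l'+m'$ maximal. A Jacquet module of $\tau$ then has an irreducible quotient $\chi^{\times l'}\otimes\eta\otimes\chi'^{\times m'}$. Hence
$$\tau\hookrightarrow X:=\chi^{\times l'}\times\eta\times\chi'^{\times m'},\qquad L^{l'}R^{m'}\tau\ge l'!\,m'!\,\eta .$$
Maximality forces $L\eta=R\eta=0$. Since $\chi\neq\chi'$, the Leibniz rule gives
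$$L^{l'+1}X=R^{m'+1}X=0,\qquad L^{l'}R^{m'}X=l'!\,m'!\,\eta .$$
Thus $(l',m')=(l,m)$, and $\tau$ is the only constituent of $X$ not killed by $L^lR^m$. ∎

**Lemma 4.2.** Let $\nu$ satisfy (2), and let $\sigma=\bigotimes\sigma_j$ be irreducible and $\nu$-bounded. The part of $[J_M\operatorname{Ind}\sigma]$ with exponent $e(\sigma)$ is the sum of the terms
$$\bigotimes_{j=1}^t\big(\psi_{j-1}\times L_{\phi_{j-1}}R_{\psi_j}\sigma_j\times\phi_j\big).\tag{6}$$
The sum is over subsets $S\subset\{1,\dots,t-1\}$ and characters $\phi_i,\psi_i$, $i\in S$, with $E(\phi_i)=E(\psi_i)$. Characters and operators whose index is not in $S$ are omitted. A nonzero term has central character $\omega_\sigma$ exactly when $\phi_i=\psi_i$ for all $i\in S$.

*Proof.* For $\mathrm{GL}_n$, the geometric lemma is a sum over nonnegative integer matrices $(k_{jj'})$ with row and column sums $n_1,\dots,n_t$. For each $j$ one chooses a constituent $\tau_{j1}\otimes\dots\otimes\tau_{jt}$ of the Jacquet module of $\sigma_j$ of type $(k_{j1},\dots,k_{jt})$, counted with multiplicity. The resulting term is $\bigotimes_{j'}(\tau_{1j'}\times\dots\times\tau_{tj'})$.

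Such a term has exponent $e(\sigma)$ exactly when, for every $i$,
$$\sum_{j\le i<j'}E(\tau_{jj'})=\sum_{j'\le i<j}E(\tau_{jj'}).$$
Fix $i$. Let $A$ consist of the last $\sum_{j'>i}k_{jj'}$ positions of each block $j\le i$. Let $B$ consist of the first $\sum_{j'\le i}k_{jj'}$ positions of each block $j>i$. Then $|A|=|B|$, and the displayed equality together with (5) gives
$$\sum_{h\in A}\nu_h\le\sum_{h\in B}\nu_h .$$
Suppose $A\ne\emptyset$ and $(A,B)\ne(\{c_i\},\{c_i+1\})$. Then some bijection $A\to B$ does not send $c_i$ to $c_i+1$. Applying (2) to each matched pair contradicts the inequality.

So for each $i$, either both sets are empty or $(A,B)=(\{c_i\},\{c_i+1\})$. If $k_{jj'}\ne0$ with $j<j'$, taking $i=j'-1$ gives $j=j'-1$. If $k_{jj'}\neq0$ with $j>j'$, taking $i=j'$ gives $j=j'+1$.

The matrix is therefore tridiagonal, with $k_{i,i+1}=k_{i+1,i}\in\{0,1\}$. This gives (6), with $\psi_i=\tau_{i,i+1}$ and $\phi_i=\tau_{i+1,i}$. In passing from $\sigma$ to (6), the product of the first $i$ central characters is multiplied by $\phi_i/\psi_i$ if $i\in S$, and is otherwise unchanged. The remaining assertions follow. ∎

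### 4.4 Part 2

Let $\sigma$ be an irreducible quotient of $J_M(\pi)_\omega$. It is $\nu$-bounded, and $\pi\hookrightarrow\operatorname{Ind}\sigma$.

**Step 1: shared characters.** Say that $\chi$ is *shared at $i$* if $R_\chi\sigma_i\ne0$ and $L_\chi\sigma_{i+1}\neq0$. By (5), this implies
$$\nu_{c_i}\le E(\chi)\le\nu_{c_i+1}.\tag{7}$$
By (2), these intervals are disjoint for distinct $i$. Furthermore, for all characters $\chi,\chi'$,
$$R_{\chi'}R_\chi\sigma_i=0\quad\text{or}\quad L_{\chi'}L_\chi\sigma_{i+1}=0.\tag{8}$$
Otherwise (5) would give $\nu_{c_i-1}+\nu_{c_i}\le E(\chi)+E(\chi')\le\nu_{c_i+1}+\nu_{c_i+2}$, contrary to (2).

By (8) and Lemma 4.1(a), at most one character is shared at $i$. Let $T$ be the set of $i$ for which there is one, and call it $\chi_i$. For the other $i\in\{0,\dots,t\}$, choose distinct auxiliary characters $\chi_i$ outside the cuspidal support of $\pi$. All the $\chi_i$ are then distinct.

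Apply Lemma 4.1(b) to $\sigma_j$ and the pair $(\chi_{j-1},\chi_j)$, obtaining $(l_j,\eta_j,m_j)$. The integers attached to auxiliary characters are zero. For $i\in T$, (8) with $\chi=\chi'=\chi_i$ gives
$$\min(m_i,l_{i+1})=1 .$$

**Step 2: counting in the induced representation.** By Lemma 4.2,
$$\Theta:=[J_M(\operatorname{Ind}\sigma)_\omega]=\sum_{S\subset T}\Theta_S,$$
where $\Theta_S$ is (6) with $\phi_i=\psi_i=\chi_i$. Put
$$\Phi=\bigotimes_jL_{\chi_{j-1}}^{l_j}R_{\chi_j}^{m_j},\qquad\eta=\bigotimes_j\eta_j,\qquad C=\prod_{i\in T}m_i!\,l_{i+1}!\,.$$
The Leibniz rule gives $R_\chi^m(Y\times\chi)=R_\chi^mY\times\chi+mR_\chi^{m-1}Y$, and similarly for $L_\chi$. Hence the $j$-th factor of $\Theta_S$ is killed by $L_{\chi_{j-1}}^{l_j+1}$ and by $R_{\chi_j}^{m_j+1}$, and
$$\Phi\Theta_S=C\Big(\prod_{i\in S}m_il_{i+1}\Big)\eta .$$
Sum over $S$ and use $\min(m_i,l_{i+1})=1$. This gives
$$\Phi\Theta=C\prod_{i\in T}(1+m_il_{i+1})\,\eta=N\eta,\qquad N:=\prod_{i\in T}(m_i+l_{i+1})!\,.$$

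We record two consequences for an irreducible constituent $\tilde\sigma$ of $\Theta$. Let $\tilde l_j,\tilde m_j$ be its integers, defined using the same characters $\chi_i$.

- **(i)** $\tilde l_j\le l_j$ and $\tilde m_j\le m_j$ for all $j$.
- **(ii)** If $\Phi\tilde\sigma\ne0$, then $\tilde\sigma\cong\sigma$.

For (ii), note that equality then holds in (i) and $\Phi\tilde\sigma$ is a multiple of $\eta$. So Lemma 4.1(b) applies to each factor.

**Step 3: the socle of $\operatorname{Ind}\sigma$.** For a finite-length representation $X$ of $G$, let $N(X)$ be the multiplicity of
$$\eta_1\otimes\chi_1^{\otimes(m_1+l_2)}\otimes\eta_2\otimes\dots\otimes\chi_{t-1}^{\otimes(m_{t-1}+l_t)}\otimes\eta_t$$
in the corresponding Jacquet module of $X$. The centre of $M$ acts on this representation by $\omega$. By transitivity, $N(X)$ is therefore the coefficient of $\eta$ in $\Phi[J_M(X)_\omega]$. In particular $N(\operatorname{Ind}\sigma)=N$.

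By Lemma 4.1(b), every irreducible subrepresentation $\pi'$ of $\operatorname{Ind}\sigma$ embeds in
$$\eta_1\times\chi_1^{\times(m_1+l_2)}\times\eta_2\times\dots\times\eta_t .$$
The displayed factors are irreducible. So their tensor product is a quotient of a Jacquet module of $\pi'$, and hence $N(\pi')\ge N$.

Since $N(\cdot)$ is additive and nonnegative, $\pi$ is the whole socle of $\operatorname{Ind}\sigma$, occurs once in it, and satisfies $N(\pi)=N$. In particular, $\operatorname{Hom}_M(J_M\pi,\sigma)$ is one-dimensional. From (ii) and $\Phi\sigma=C\eta$ we also obtain
$$[J_M(\pi)_\omega:\sigma]=N/C=\prod_{i\in T}(m_i+l_{i+1}).\tag{9}$$
If $T=\emptyset$, then $\Theta=\sigma$. Thus $J_M(\pi)_\omega$ is irreducible exactly when $T=\emptyset$.

**Step 4: uniqueness of $\sigma$.** Let $\tilde\sigma$ be another irreducible quotient of $J_M(\pi)_\omega$. It is $\nu$-bounded and is a constituent of some $\Theta_S$.

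Suppose that $\chi$ is shared by $\tilde\sigma$ at $i$ and $\chi\ne\chi_i$. By (7) and the choice of auxiliary characters, $\chi\neq\chi_{i\pm1}$. Put $\epsilon=1$ if $i\in S$ and $\epsilon=0$ otherwise. Apply $R_\chi$ to the $i$-th factor of $\Theta_S$, and $L_\chi$ to the next factor. The Leibniz rule gives
$$R_\chi R_{\chi_i}^\epsilon\sigma_i\ne0,\qquad L_\chi L_{\chi_i}^\epsilon\sigma_{i+1}\ne0 .$$
For $\epsilon=1$ this contradicts (8). For $\epsilon=0$ it contradicts the definition of $\chi_i$.

So every character shared by $\tilde\sigma$ is shared by $\sigma$ at the same index. Interchanging $\sigma$ and $\tilde\sigma$, we see that they have the same shared characters. Now (i) applies in both directions, so $\tilde l_j=l_j$ and $\tilde m_j=m_j$.

Lemma 4.1(b) gives $\Phi\tilde\sigma\ne0$, and (ii) gives $\tilde\sigma\cong\sigma$. Together with Step 3, this shows that the cosocle of $J_M(\pi)_\omega$ is $\sigma$. By §4.1, so is its socle. ∎

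**Example 4.3.** Take finite-order characters $\chi,\psi$ such that $\chi^{\pm1},\psi^{\pm1}$ are all distinct. Let $M=\mathrm{GL}_2\times\mathrm{GL}_2$ and
$$\pi=\chi\times\chi^{-1}\times\psi\times\psi^{-1}.$$
This representation is irreducible, and all its exponents vanish. The part of $J_M\pi$ with trivial central character has two constituents: $(\chi\times\chi^{-1})\otimes(\psi\times\psi^{-1})$ and its swap. Their cuspidal supports differ, so that part is their direct sum.

- For $\mu=(d,d,-d,-d)$ with $d>0$, the representation is $\mu$-bounded and the slope is $2d=\mu_2-\mu_3$. So the strict inequality in Theorem B(3) is needed.
- For $\mu=(\frac12,-\frac12,\frac12,-\frac12)$, it is $\mu$-bounded and ordinary. The consecutive differences of $\mu$ are $1,-1,1$. This is the local situation $g_w=-1$ in (10) below.

## 5. Proof of Theorem C

### 5.1 The two quoted inputs

Fix $w$, and put $F=\mathcal K_w$, $\varpi=p$, $(a,b)=(a_w,b_w)$ and $M=M_w$. Reverse the last $b$ coordinates in [M1], so that $P_w$ becomes block upper triangular. The blocks in Theorem C are ordered in this way. Every standard $Q\subset P_w$ is again a parabolic subgroup of the kind considered in [M1].

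For $r\geq 1$, let $I_{Q,r}\subset\mathrm{GL}_n(\mathcal O_F)$ be the preimage of the unipotent radical of $Q$ modulo $p^r$. Lemma 3.1 applies to this group, and its Levi part is the principal congruence subgroup of level $p^r$.

Let $j$ be a cut of $Q$, or $j=n$. The normalized operator of [M1, §3.1] is
$$u_j=q^{\lambda_1+\dots+\lambda_j}\,[I_{Q,r}\operatorname{diag}(p1_j,1_{n-j})I_{Q,r}],$$
where
$$\lambda=(k_1,\dots,k_a,\;n-k'_b,\dots,n-k'_1)+\text{a constant vector}.$$
Here $k_j$ and $k'_j$ are the averages of $\kappa_{\iota c,j}$ and $\kappa_{\iota,j}$ over the $\iota$ inducing $w$. The constant vector plays no role below. Put $\mu=\lambda+\rho$. Dominance of $\kappa$ gives
$$\mu_j-\mu_{j+1}\ge1\quad(j\neq a),\qquad \mu_a-\mu_{a+1}=g_w\quad(\text{if }ab\neq 0).\tag{10}$$
The $P_w$-ordinary subspace of level $r$ is the part of $\pi_w^{I_{P_w,r}}$ on which all the $u_j$ have unit generalized eigenvalues.

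We use the following two results.

**Integrality.** For holomorphic cuspidal $\pi$ of weight $\kappa$, and all $Q$ and $r$ as above, the eigenvalues of the $u_j$ on $\pi_w^{I_{Q,r}}$ are $p$-adically integral. This is Hida's integrality theorem ([Hi04, §8.3.1], [EHLS, §§2.6.9, 2.9.5]), in the form stated in [M1, §§3.1, 3.2, 5.1]. It assumes neither (SC) nor (W).

**Types** ([SZ], in the form [Sh, Theorem 3.7]). To each inertial type of Langlands parameters for $\mathrm{GL}_k(F)$, monodromy included, one can attach an irreducible representation of $\mathrm{GL}_k(\mathcal O_F)$. It occurs exactly once in every irreducible representation with that inertial type. In the supercuspidal case it is the type used in [M1]. For a product of general linear groups, we take tensor products.

### 5.2 The proof

Let $r$ grow. Integrality and (4) give inequality (1) for every $L\subset M$ and every $x=(1^j,0^{n-j})\in\mathfrak a_L$. Equality holds for $j=n$, since the scalar $u_n$ is a unit by ordinarity. These vectors and $-(1^n)$ generate the dominant cone of $\mathfrak a_L$. So $\pi_w$ is $(\mu,M)$-bounded, and $O_w$ is the slope-zero part of $J_M\pi_w$.

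**Part 1.** By Lemma 3.1, $\prod_ju_j$ is nilpotent on the kernel of the surjection
$$\pi_w^{I_{P_w,r}}\longrightarrow(J_M\pi_w)^{M(r)}.$$
This map is $M(\mathcal O_F)$-equivariant. By (4), it identifies the ordinary subspace with $O_w^{M(r)}$. In particular $O_w\ne0$. Take the tensor product over $w$.

**Part 2.** If $g_w>0$, then (10) shows that the slope $0$ is low, so Theorem A applies. If $\theta$ is trivial on $\prod_wM_w(r)$, part 1 gives
$$\operatorname{Hom}(\theta,\pi_{p,r}^{P\text{-ord}})=\operatorname{Hom}\Big(\theta,\bigotimes_wO_w\Big).$$
This is one-dimensional by the result on types.

**Part 3.** If $g_w>-1$, then (10) gives $\mu_h>\mu_{h'}$ whenever $h'\ge h+2$. Apply Theorem B(2).

**Part 4.** Let $\sigma$ be an irreducible quotient of $O_w$, and write $a=c_i$. By (5) and (10), a nonzero term (6) has $S\subset\{i\}$. If $S=\{i\}$, it also has $E(\phi_i)=E(\psi_i)=\mu_a$.

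Let $\psi,\psi'$ be any characters with $E(\psi)=E(\psi')=\mu_a$. Since
$$\mu_{a-1}+\mu_a>2\mu_a>\mu_{a+1}+\mu_{a+2}$$
whenever these entries exist, (5) gives
$$R_{\psi'}R_\psi\sigma_i=0,\qquad L_{\psi'}L_\psi\sigma_{i+1}=0.\tag{11}$$
By Lemma 4.1(a), there is at most one possible $\psi_i$ and at most one possible $\phi_i$. Hence at most two central characters occur in $O_w$, and only one occurs if $\sigma$ has a shared character.

Suppose some irreducible quotient has a shared character. Then $O_w$ is a single generalized eigenspace and has irreducible socle. By (11), $m_i=l_{i+1}=1$, so the multiplicity (9) is two.

Otherwise, Step 3 of §4.4 shows that each of the at most two generalized eigenspaces is irreducible.

**Part 5.** Let $\sigma=\cdots\otimes\chi\otimes\chi'\otimes\cdots$ be an irreducible quotient of $O_w$, with $\chi,\chi'$ in positions $a,a+1$. Then $E(\chi)=\mu_a<\mu_{a+1}=E(\chi')$.

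Let $M'$ be obtained by merging these two blocks. For some irreducible constituent $\xi$ of $\chi\times\chi'$, the representation $\pi_w$ embeds in $\operatorname{Ind}\sigma'$, where $\sigma'=\cdots\otimes\xi\otimes\cdots$. Thus $\sigma'$ is a quotient of $J_{M'}\pi_w$.

Inequality (1) at the cut $a$ prevents $\chi'\otimes\chi$ from occurring in the Jacquet module of $\xi$. So $\chi\times\chi'$ is reducible and that Jacquet module is $\chi\otimes\chi'$. Reducibility means $\chi'/\chi=|\cdot|^{\pm1}$, which forces $g_w=-1$.

Form $\nu$ from $\mu$ by replacing $\mu_a$ and $\mu_{a+1}$ with their mean. By (10), $\nu$ is dominant and decreases strictly at every cut of $M'$. The representation $\sigma'$ is $\nu$-bounded: for $\xi$ this follows from $E(\chi)<E(\chi')$, and for the other factors from Lemma 2.1.

By Proposition 2.2(b), the part of $J_{M'}\pi_w$ with exponent $\nu|_{\mathfrak a_{M'}}=\mu|_{\mathfrak a_{M'}}$ is $\sigma'$. By transitivity, $O_w$ is a summand of $J_M\sigma'=\sigma$. Hence $O_w=\sigma$.

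**Part 6.** For $g_w\ne0$, use parts 2 and 5. For $g_w=0$, part 4 gives $\dim O_w\le2$, since $M$ is a torus.

Take an ordinary quotient character. Its components $\chi,\chi'$ in positions $a,a+1$ satisfy $E(\chi)=E(\chi')$, so $\chi\times\chi'$ is irreducible. As in part 5, $\cdots\otimes(\chi\times\chi')\otimes\cdots$ is then a quotient of $J_{M'}\pi_w$. Its Jacquet module for the torus is two-dimensional and ordinary, so $\dim O_w=2$. ∎
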